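# Fixed points of Aut(Fₙ) on CAT(0) spaces of dimension up to 2n − 7

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bridson proved that Aut(Fₙ) fixes a point whenever it acts by isometries on a complete CAT(0) space of dimension less than ⌊2n/3⌋. We obtain a fixed point in dimension at most n − 2 for every n ≥ 3, and in dimension at most 2n − 7 for all sufficiently large n. The space need not be locally compact and the action need not be semisimple. For actions on piecewise Euclidean complexes we obtain a bound that is superlinear in n.

## 1. Introduction

All actions are by isometries, and dim denotes covering dimension. Let FixDim(Γ) be the largest d such that every action of Γ on a complete CAT(0) space of dimension at most d has a global fixed point. Bridson and Vogtmann asked for its value for Out(Fₙ) [BV, Question 13].

Fix a basis $a_1,\dots,a_n$ of $F_n$. For $i\ne j$, the Nielsen automorphisms $\lambda_{ij}$ and $\rho_{ij}$ send $a_i$ to $a_ja_i$ and $a_ia_j$ respectively, and fix the other letters. They generate the index-two subgroup $G=\mathrm{SAut}(F_n)$.

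### Previous results

The best general bound I know of is Bridson's [B1, Theorem A], which gives
$$\mathrm{FixDim}(\mathrm{Aut}(F_n))\ge\lfloor 2n/3\rfloor-1 .$$
Varghese [V] proved a weaker bound. Chen, Zhang and Zhao [CZZ] recently extended Bridson's theorem to free products, recovering the same bound for free groups. For semisimple actions, Bridson obtains a fixed point in dimension at most $n-2$ [B1, Corollary 7.2]. The action on the symmetric space of $\mathrm{SL}(n,\mathbb R)$ gives the upper bound $n(n+1)/2-2$.

### New results

**Theorem A.** *Let Γ be* SAut(Fₙ), Aut(Fₙ) *or* Out(Fₙ).

1. *For every $n\ge3$, $\mathrm{FixDim}(\Gamma)\ge n-2$.*
2. *There is an explicit $n_0$ such that $\mathrm{FixDim}(\Gamma)\ge 2n-7$ for every $n\ge n_0$.*

Part 1 improves Bridson's theorem for every $n\geq4$, and part 2 triples its leading coefficient. The constant $n_0$ is enormous, and I have not tried to optimise it.

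The last step of Bridson's argument applies Helly's theorem to $n$ convex sets, so it stops at dimension $n-2$. Our main tool replaces that step. For $\kappa<n$, put $M_\kappa=\langle\lambda_{n1},\dots,\lambda_{n\kappa}\rangle$.

**Theorem B.** *Let $\kappa\ge1$ be an integer, let $k=2000\kappa^2$, and let $n\ge 50(12k)^{2k}$. Suppose that $G$ acts on a complete CAT(0) space $X$ with $\dim X+1\le\kappa n/20$. If $M_\kappa$ has a fixed point, then so does $G$.*

This also yields a superlinear bound for Farb's property $\mathrm{FA}_d$ [F], where [B1] gives $n-2$.

**Theorem C.** *There is $c>0$ such that, for all large $n$, the group $G$ fixes a point whenever it acts by simplicial isometries on a CAT(0) piecewise Euclidean simplicial complex with finitely many isometry types of simplices and of dimension at most*
$$c\,n\sqrt{\log n/\log\log n}.$$

As a by-product we determine the order of growth of $\mathrm{FixDim}(\mathrm{SL}(n,\mathbb Z))$. The earlier lower bounds were linear; see [B1, Proposition 9.4] and [Y].

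**Theorem D.** *For $n\ge5$, $\mathrm{FixDim}(\mathrm{SL}(n,\mathbb Z))\ge\lfloor n^2/4\rfloor-1$.*

### Method

Section 3 uses crystallographic subgroups and a standard rescaling argument to show that Nielsen automorphisms are elliptic, that is, have fixed points. Section 4 proves Theorem B by a contraction argument. Its first step is modelled on Lovász's proof of the colourful Helly theorem (see [Ba]). Its last step uses Sturm's inductive means [S]. The idea of averaging over triangular subgroups comes from work of Ershov and Jaikin-Zapirain on property (T) [EJ].

## 2. Preliminaries

Let $X$ be a complete CAT(0) space. We use the following known facts.

**Projections** [BH, II.2]. The nearest-point projection $\pi$ onto a nonempty closed convex set $C$ is 1-Lipschitz and commutes with every isometry preserving $C$. Moreover,
$$d(x,c)^2\ge d(x,\pi x)^2+d(\pi x,c)^2\qquad(c\in C).\tag{1}$$
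A group with a bounded orbit has a fixed point. In particular, a group has a fixed point if some finite-index subgroup does.

**Convexity.** If $m_t$ is the point a fraction $t$ of the way from $a$ to $b$, then
$$d(x,m_t)^2\le(1-t)d(x,a)^2+t\,d(x,b)^2-t(1-t)d(a,b)^2.\tag{2}$$

**Barycentres** [S, §4]. Let $Z$ be a random point taking finitely many values. The function $w\mapsto\mathbb E\,d(w,Z)^2$ has a unique minimiser $y$, the barycentre of $Z$, and
$$\mathbb E\,d(w,Z)^2\ge d(w,y)^2+\mathbb E\,d(y,Z)^2\qquad(w\in X).\tag{3}$$

**Helly's theorem** [B1, Corollary 2.4]. A finite family of closed convex sets has a common point if every subfamily with at most $\dim X+1$ members does.

**Geometric dimension** [K], [CL, §2.1]. Let $\operatorname{gdim}X\le\dim X$ be the supremum of the dimensions of the compact subsets of $X$. An ultralimit of complete CAT(0) spaces with $\operatorname{gdim}\le r$ is a complete CAT(0) space with $\operatorname{gdim}\le r$.

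We also use two results of Bridson. Suppose that $n\geq3$, that $G$ acts on $X$, and that some Nielsen automorphism is elliptic.

* **(Br1)** If $\dim X\le n-2$, then $G$ has a fixed point [B1, Theorem 7.1].
* **(Br2)** If $\dim X\le2n-5$, then $M_{n-1}$ has a fixed point [B1, Proposition 6.9].

The next lemma is a quantitative form of [B1, Proposition 1.3].

**Lemma 2.1.** *Let $A$ and $B$ be groups of isometries of $X$, each having a fixed point, and suppose that $A$ normalises $B$. Then $\langle A,B\rangle$ has a fixed point, and for every $x\in X$,*
$$d(x,\mathrm{Fix}\langle A,B\rangle)^2\le d(x,\mathrm{Fix}\,A)^2+d(x,\mathrm{Fix}\,B)^2.$$

*Proof.* Let $a$ and $b$ be the projections of $x$ to $\mathrm{Fix}\,A$ and $\mathrm{Fix}\,B$. Let $c$ be the projection of $a$ to $\mathrm{Fix}\,B$. Since $A$ preserves $\mathrm{Fix}\,B$ and fixes $a$, it fixes $c$. So $c\in\mathrm{Fix}\langle A,B\rangle$.

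By (1), $d(a,b)^2\ge d(a,c)^2+d(c,b)^2$. Let $m$ be the midpoint of $[a,b]$. Applying (2) twice,
$$\begin{aligned}d(x,c)^2&\le2d(x,m)^2+2d(c,m)^2\\&\le d(x,a)^2+d(x,b)^2+d(c,a)^2+d(c,b)^2-d(a,b)^2\\&\le d(x,a)^2+d(x,b)^2.\qquad\square\end{aligned}$$

In particular, the elliptic elements of an abelian group of isometries form a subgroup.

**Lemma 2.2** (Sturm). *Let $Z_1,\dots,Z_k$ be independent copies of a finitely valued random point $Z$ with barycentre $y$, and put $V=\mathbb E\,d(y,Z)^2$. There is a random point $S_k$ in the convex hull of $Z_1,\dots,Z_k$ with $\mathbb E\,d(y,S_k)^2\le V/k$.*

*Proof.* Put $S_1=Z_1$, and let $S_j$ lie a fraction $t=1/j$ of the way from $S_{j-1}$ to $Z_j$. Write $e_j=\mathbb E\,d(y,S_j)^2$. By independence and (3), $\mathbb E\,d(S_{j-1},Z_j)^2\ge e_{j-1}+V$. Then (2) gives $e_j\le(1-t)^2e_{j-1}+t^2V$. By induction, $e_j\le V/j$. ∎

## 3. Nielsen automorphisms are elliptic

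**Lemma 3.1.** *Let $A\cong\mathbb Z^r$, and let $F$ be a finite group acting on $A$ so that $A\otimes\mathbb R$ is irreducible. If $A\rtimes F$ acts on a complete CAT(0) space $X$ with $\dim X<r$, then $A$ has a fixed point.*

*Proof.* Suppose not. Choose a finite $F$-invariant generating set $S$ of $A$ and a point $o\in\mathrm{Fix}\,F$. The function
$$\delta(x)=\sum_{a\in S}d(ax,x)$$
is continuous, convex, $F$-invariant and everywhere positive.

For $j\geq1$, the function $\delta(x)+d(o,x)^2/j$ is strongly convex by (2), so it has a unique minimiser $x_j$. This point is fixed by $F$, and $d(o,x_j)^2\le j\delta(o)$. Compare $x_j$ with the point a fraction $t$ of the way from $x_j$ to an arbitrary point $y$, and let $t\to0$. This gives
$$\delta(y)\ge\delta(x_j)-\eta_j\,d(x_j,y),\qquad\text{where }\eta_j=2d(o,x_j)/j\to0.\tag{4}$$

Let $(Y,z)$ be an ultralimit of the pointed spaces $(X,d/\delta(x_j),x_j)$. Then $\operatorname{gdim}Y<r$. The elements of $S\cup F$ move the base points by at most 1 in the rescaled metrics, so $A\rtimes F$ acts on $Y$. Define $\delta_Y$ on $Y$ by the same formula as $\delta$. Then $\delta_Y(z)=1$, and $\delta_Y\ge1$ everywhere by (4).

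We claim that each $a\in S$ attains its minimal displacement at $z$. Otherwise the set $\{y:d(ay,y)\le c\}$ is nonempty for some $c<d(az,z)$. This set is closed, convex and $A$-invariant. Projecting $z$ onto it decreases the displacement of $a$ and does not increase that of any element of $A$. This contradicts $\delta_Y\geq1$.

Hence $Y_0=\bigcap_{a\in S}\mathrm{Min}(a)$ is nonempty, closed, convex and $(A\rtimes F)$-invariant. Each $a\in S$ has constant displacement on $Y_0$, so it acts there as a Clifford translation. By [BH, II.6.15], $Y_0$ splits as $Y_1\times\mathcal H$ with $\mathcal H$ a Hilbert space, and $A$ acts by translations of $\mathcal H$.

Let $\tau:A\otimes\mathbb R\to\mathcal H$ be the resulting linear map. It is nonzero because $\delta_Y(z)=1$. On $A$, the seminorm $\|\tau(\cdot)\|$ is the translation length, so this seminorm is $F$-invariant. Thus $\ker\tau$ is a proper invariant subspace, and is therefore zero. So $Y$ contains a Euclidean $r$-space, contradicting $\operatorname{gdim}Y<r$. ∎

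Let $\varepsilon_i$ be the automorphism that inverts $a_i$ and fixes the other letters. Let $W$ be the finite group of signed permutations of the basis that lie in $G$. It maps onto $\mathrm{Sym}(n)$.

**Proposition 3.2.** *Let $G$ act on a complete CAT(0) space $X$. Some Nielsen automorphism is elliptic if either*

1. *$n\ge3$ and $\dim X\le n-2$, or*
2. *$n\ge6$ and $\dim X\le2n-7$.*

*Proof.* (1) For $i<n$ put $\beta_i=\lambda_{in}\rho_{in}$, so that $\beta_i(a_i)=a_na_ia_n$. These elements generate a group $A\cong\mathbb Z^{n-1}$. Conjugation by $\varepsilon_i$, for $i<n$, inverts $\beta_i$ and fixes the other generators. Conjugation by $\varepsilon_n$ inverts them all.

Let $F\le W$ consist of the elements sending $a_n$ to $a_n^{\pm1}$. Its action on $A$ realises every signed permutation matrix up to an overall sign, so $A\otimes\mathbb R$ is irreducible. By Lemma 3.1, $A$ has a fixed point.

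The automorphism $\beta_1\beta_2$ sends $b=a_2^{-1}a_1$ to $a_n^{-1}ba_n$. Passing to the basis $(b,a_2,\dots,a_n)$ shows that $\beta_1\beta_2$ is conjugate in $G$ to $\lambda_{1n}^{-1}\rho_{1n}\beta_2$. The latter is therefore elliptic. It commutes with the elliptic element $\beta_1\beta_2^{-1}$, and their product is $\rho_{1n}^2$. Hence $\rho_{1n}$ is elliptic.

(2) Put $r=n-2\ge4$, $u=a_{n-1}$ and $v=a_n$. Let $L=\{p\in\mathbb Z^r:\sum p_i=0\}$. Let $A\cong L\oplus L$ be the group of automorphisms that fix $u,v$ and have the form
$$a_i\mapsto u^{p_i}a_iv^{q_i}\quad(1\le i\le r),\qquad p,q\in L.$$
It has rank $2n-6$.

Let $\sigma$ interchange $u$ and $v$ and invert $a_1,\dots,a_r$. The finite group
$$\widetilde F=\langle\mathrm{Sym}(r),\varepsilon_{n-1},\sigma\rangle$$
normalises $A$. Here $\mathrm{Sym}(r)$ permutes coordinates, $\varepsilon_{n-1}$ acts by $(p,q)\mapsto(-p,q)$, and $\sigma$ acts by $(p,q)\mapsto(-q,-p)$. Put $F=\widetilde F\cap G$. Then $F$ contains $\mathrm{Alt}(r)$, and $\widetilde F=F\cdot\mathrm{Sym}(r)$.

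Since $\mathrm{Alt}(r)$ is 2-transitive, it acts absolutely irreducibly on $L_{\mathbb R}=L\otimes\mathbb R$. So an $F$-invariant subspace of $A\otimes\mathbb R=L_{\mathbb R}\otimes\mathbb R^2$ has the form $L_{\mathbb R}\otimes E$. Such a subspace is $\mathrm{Sym}(r)$-invariant, and hence $\widetilde F$-invariant. The actions of $\varepsilon_{n-1}$ and $\sigma$ on $\mathbb R^2$ have no common invariant line, so $E=0$ or $E=\mathbb R^2$. By Lemma 3.1, $A$ has a fixed point.

In particular $g=\lambda_{1,n-1}\lambda_{2,n-1}^{-1}$ is elliptic. The automorphism $g\lambda_{3,n-1}$ fixes $a_1^{-1}a_3$. Replacing $a_3$ by $a_1^{-1}a_3$ in the basis shows that $g\lambda_{3,n-1}$ is conjugate in $G$ to $g$. Thus $g$ and $g\lambda_{3,n-1}$ are commuting elliptic elements, and so $\lambda_{3,n-1}$ is elliptic. ∎

*Proof of Theorem D.* Partition $\{1,\dots,n\}$ into sets $I$ and $J$ of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. The elementary matrices $E_{ij}$ with $(i,j)\in I\times J$ form a basis of a free abelian group $A$ of rank $\lfloor n^2/4\rfloor$. Let $F$ be the group of signed permutation matrices of determinant 1 that preserve $I$ and $J$.

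The diagonal subgroup of $F$ acts on the coordinate lines of $A\otimes\mathbb R$ by the characters $t\mapsto t_it_j$. These are pairwise distinct because $n\ge5$. Since $F$ permutes the lines transitively, $A\otimes\mathbb R$ is irreducible. By Lemma 3.1, an elementary matrix is elliptic in every action in dimension less than $\lfloor n^2/4\rfloor$. By bounded generation, $\mathrm{SL}(n,\mathbb Z)$ then has a fixed point [B1, Lemma 9.1]. ∎

## 4. Proof of Theorem B

Throughout this section we assume the hypotheses of Theorem B.

### 4.1. Graphs and fixed sets

A *graph* is a set $D$ of ordered pairs $(i,j)$ of distinct elements of $[n]=\{1,\dots,n\}$. The edge $(i,j)$ has *tail* $i$ and *head* $j$. We use the following terms.

* A graph is *bipartite* if no vertex is both a tail and a head.
* A graph is *sparse* if it is bipartite and each vertex meets at most $\kappa$ edges.
* A *star* is a graph $\{i\}\times J$ with $i\notin J$.
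* The *chain* on distinct vertices $j_1,\dots,j_m$ is the graph $\{(j_q,j_p):p<q\}$. Its *rows* are the stars $R_q=\{j_q\}\times\{j_1,\dots,j_{q-1}\}$.

Define
$$G(D)=\langle\lambda_{ij},\rho_{ij}:(i,j)\in D\rangle,\qquad C(D)=\mathrm{Fix}\,G(D),\qquad\varphi_x(D)=d(x,C(D))^2,$$
with $\varphi_x(D)=\infty$ if $C(D)$ is empty. When $C(D)$ is nonempty, let $p_x(D)$ be the projection of $x$ onto it. These objects have four basic properties.

**(P1)** If $D\subseteq D'$, then $\varphi_x(D)\le\varphi_x(D')$. If the latter is finite, then by (1),
$$d(p_x(D),p_x(D'))^2\le\varphi_x(D')-\varphi_x(D).$$

**(P2)** If $w\in W$ induces the permutation $\bar w$ of $[n]$, then $wG(D)w^{-1}=G(\bar wD)$. So for $x\in\mathrm{Fix}\,W$, the value $\varphi_x(D)$ depends only on the isomorphism type of $D$, and $wp_x(D)=p_x(\bar wD)$.

**(P3)** Suppose that $D$ and $D'$ have no common vertex, or that $D\cup D'$ is bipartite and they have no common tail. Then $G(D)$ and $G(D')$ commute, so by Lemma 2.1,
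$$\varphi_x(D\cup D')\le\varphi_x(D)+\varphi_x(D').$$

**(P4)** If $T$ is a chain with rows $R_1,\dots,R_m$, then $\varphi_x(T)\le\sum_q\varphi_x(R_q)$ for every $x\in X$.

To prove (P4), let $K_q=\langle a_{j_1},\dots,a_{j_{q-1}}\rangle$. The group $G(R_q)$ consists of all automorphisms $a_{j_q}\mapsto ua_{j_q}v$, with $u,v\in K_q$, that fix the other letters. The group $G(R_1\cup\dots\cup R_{q-1})$ preserves $K_q$ and fixes the letters outside it, so it normalises $G(R_q)$. Now apply Lemma 2.1 inductively.

For $x\in\mathrm{Fix}\,W$ put
$$s(x)=\max\{\varphi_x(D):D\text{ sparse}\}.$$
This is finite. Indeed, $G(\{n\}\times[\kappa])$ is generated by the commuting groups $M_\kappa$ and $(\varepsilon_1\varepsilon_n)M_\kappa(\varepsilon_1\varepsilon_n)^{-1}$, so it has a fixed point. By (P1)–(P3), so does $G(D)$ for every sparse $D$.

We shall find a $W$-fixed point $y$, at controlled distance from $x$, with $s(y)\le s(x)/2$. In §§4.2–4.4, fix $x\in\mathrm{Fix}\,W$ and write
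$$s=s(x),\qquad\varphi=\varphi_x,\qquad p=p_x,\qquad m=\lfloor n/5\rfloor .$$

### 4.2. From sparse graphs to complete bipartite graphs

This is the only step that uses the dimension of $X$.

**Lemma 4.1.** *If $I,J\subseteq[n]$ are disjoint and $|I|,|J|\le2m$, then $\varphi(I\times J)\le s$.*

*Proof.* Choose disjoint sets $I_0,J_0$ of size $\lfloor n/2\rfloor$. Among the sparse graphs contained in $I_0\times J_0$, choose $D$ maximising $\varphi$.

We may assume that $|D|\le\dim X+1$. To see this, let $R^2$ be the maximum of $\varphi(D')$ over all $D'\subseteq D$ with $|D'|\le\dim X+1$. Helly's theorem applies to the sets $\overline B(x,R)\cap C(\{e\})$ for $e\in D$, and gives $\varphi(D)\le R^2$. So we can replace $D$ by one of these subgraphs $D'$.

Now $|D|\le\kappa n/20$. Let $I_1\subseteq I_0$ and $J_1\subseteq J_0$ be the sets of vertices that meet fewer than $\kappa$ edges of $D$. Then
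$$|I_1|,|J_1|\ge\lfloor n/2\rfloor-n/20\ge2m.$$
For each $e\in I_1\times J_1$, the graph $D\cup\{e\}$ is sparse. By maximality, $\varphi(D\cup\{e\})=\varphi(D)$. By (P1), $p(D)=p(D\cup\{e\})\in C(\{e\})$.

Hence $p(D)\in C(I_1\times J_1)$, and $\varphi(I_1\times J_1)\le\varphi(D)\le s$. The lemma now follows from (P1) and (P2). ∎

### 4.3. From complete bipartite graphs to chains

**Lemma 4.2.** *Every chain $T$ on at most $m$ vertices satisfies $\varphi(T)\le9s$.*

*Proof.* For $0\le a,b\le2m$, let $f(a,b)=\varphi(I\times J)$, where $I,J$ are disjoint sets of sizes $a,b$. This is well defined by (P2), nondecreasing in each variable by (P1), and at most $s$ by Lemma 4.1. The sum
$$\sum_{t=m}^{2m-1}\bigl(f(t+1,t)-f(t,t-1)\bigr)$$
telescopes and is at most $s$. So for some $t$ with $m\le t\le2m-1$,
$$f(t+1,t)-f(t,t-1)\le s/m.\tag{5}$$

Take disjoint sets $I,J$ of size $t$, and put $z=p(I\times J)$. Then $d(x,z)\le\sqrt s$. For $j\in J$, consider
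$$z_0=p\bigl(I\times(J\setminus\{j\})\bigr),\qquad z_1=p\bigl((I\cup\{j\})\times(J\setminus\{j\})\bigr).$$
By (P1), (5) and the monotonicity of $f$,
$$d(z,z_0)^2\le f(t,t)-f(t,t-1)\le s/m,$$
$$d(z_1,z_0)^2\le f(t+1,t-1)-f(t,t-1)\le s/m.$$
The point $z_1$ lies in $C(\{j\}\times(J\setminus\{j\}))$. Therefore
$$\varphi_z\bigl(\{j\}\times(J\setminus\{j\})\bigr)\le4s/m\qquad\text{for every }j\in J.$$

Let $T$ be a chain on $m$ vertices of $J$. Each of its rows lies in one of these stars, so (P4), applied at $z$, gives $\varphi_z(T)\le4s$. Hence
$$d(x,C(T))\le d(x,z)+2\sqrt s\le3\sqrt s.$$
By (P1) and (P2), the same bound holds for every chain on at most $m$ vertices. ∎

### 4.4. From chains back to sparse graphs

**Lemma 4.3.** *There is $y\in\mathrm{Fix}\,W$ with $d(x,y)^2\le54s$ and $s(y)\le s/2$.*

*Proof.* **Step 1: the point $y$.** A *labelling* $\theta$ assigns to each vertex a colour in $[6]$ and a height in $[2k]$. Call $\theta$ *balanced* if each colour is used at most $n/5$ times. If $\theta$ is balanced, put
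$$H(\theta)=\{(i,j): i\text{ and }j\text{ have the same colour, and }i\text{ is strictly higher than }j\}.$$
Otherwise put $H(\theta)=\emptyset$. In both cases, $H(\theta)$ lies in a union of at most six vertex-disjoint chains, each on at most $m$ vertices. By Lemma 4.2 and (P3), $\varphi(H(\theta))\le54s$.

Choose $\theta$ uniformly at random, and let $y$ be the barycentre of $Z=p(H(\theta))$. By (P2), the distribution of $Z$ is $W$-invariant, so $y\in\mathrm{Fix}\,W$. By (3),
$$d(x,y)^2+\mathbb E\,d(y,Z)^2\le\mathbb E\,d(x,Z)^2\le54s.$$

Let $\theta_1,\dots,\theta_k$ be independent uniform labellings, and put $H^*=\bigcap_qH(\theta_q)$. The convex set $C(H^*)$ contains all the points $p(H(\theta_q))$. Lemma 2.2 therefore gives
$$\mathbb E\,\varphi_y(H^*)\le54s/k.\tag{6}$$

**Step 2: $H^*$ often contains many disjoint stars.** The *type* of a vertex is the list of its $k$ colours and $k$ heights. There are $N=(12k)^k$ types, and $n\ge50N^2$ by hypothesis. The number of vertices of a given type is binomial, with mean $n/N$ and variance at most $n/N$.

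Let $\mathcal E$ be the event that every type occurs between $4n/(5N)$ and $6n/(5N)$ times. By Chebyshev's inequality and a union bound,
$$\mathbb P(\mathcal E)\ge1-25N^2/n\ge1/2.$$
Suppose that $\mathcal E$ occurs. Each colour class of $\theta_q$ is a union of $N/6$ types, so every $\theta_q$ is balanced.

Call a type *low* if its first height is odd and its other heights are less than $2k$. The number of low types is
$$\frac N2\Bigl(1-\frac1{2k}\Bigr)^{k-1}\ge\frac N4.$$
For a low type $\tau$, let $\tau^+$ be obtained by adding 1 to every height and keeping the colours. The first height of $\tau^+$ is even, so the pairs $\{\tau,\tau^+\}$ are pairwise disjoint.

The graph $H^*$ contains every edge with tail of type $\tau^+$ and head of type $\tau$. Since $n/(N\kappa)\ge4$, each pair $\{\tau,\tau^+\}$ supplies at least
$$\lfloor4n/(5N\kappa)\rfloor\ge n/(2N\kappa)$$
vertex-disjoint stars with $\kappa$ edges each. So $H^*$ contains $\ell=\lceil n/(8\kappa)\rceil$ vertex-disjoint such stars.

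Let $\Sigma$ be a fixed graph consisting of $\ell$ vertex-disjoint stars with $\kappa$ edges each. Since $y$ is $W$-fixed, (P1) and (P2) give $\varphi_y(\Sigma)\le\varphi_y(H^*)$ whenever $\mathcal E$ occurs. By (6),
$$\varphi_y(\Sigma)\le108s/k.\tag{7}$$

**Step 3: arbitrary sparse graphs.** Let $D$ be sparse. Each tail shares a head with at most $\kappa(\kappa-1)$ other tails. By greedy colouring, we can divide the tails into at most $\kappa^2$ classes so that tails in the same class share no head. Subdivide the classes into sets of at most $\ell$ tails, using as few sets as possible. The number of sets is at most
$$\kappa^2+n/\ell\le\kappa^2+8\kappa\le9\kappa^2.$$
The edges of $D$ with tails in one such set form a graph isomorphic to a subgraph of $\Sigma$. By (P1)–(P3) and (7),
$$\varphi_y(D)\le9\kappa^2\cdot\frac{108s}{k}=\frac{972}{2000}\,s\le\frac s2.\qquad\square$$

### 4.5. Conclusion

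Since $W$ is finite, it fixes a point $x_0$. Iterating Lemma 4.3 gives points $x_j\in\mathrm{Fix}\,W$ with
$$s(x_j)\le2^{-j}s(x_0),\qquad d(x_j,x_{j+1})^2\le54\cdot2^{-j}s(x_0).$$
This sequence is Cauchy. Every single edge $e$ is a sparse graph, so the limit lies in every closed set $C(\{e\})$. It is therefore fixed by all Nielsen automorphisms, and hence by $G$. This proves Theorem B. ∎

## 5. Proof of Theorem A

It suffices to treat $G$, since $G$ has finite index in Aut(Fₙ) and Out(Fₙ) is a quotient of Aut(Fₙ).

Part 1 follows from Proposition 3.2(1) and (Br1).

For part 2, take $\kappa=40$, $k=3\,200\,000$ and $n_0=50(12k)^{2k}$. Let $n\ge n_0$, and let $G$ act on $X$ with $\dim X\le2n-7$. By Proposition 3.2(2), a Nielsen automorphism is elliptic. By (Br2), $M_{40}$ has a fixed point. Since $\dim X+1\le2n=\kappa n/20$, Theorem B gives a fixed point for $G$. ∎

## 6. Proof of Theorem C

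For a tuple $g=(g_1,\dots,g_\kappa)$ of isometries of a space $Y$, put
$$e_Y(g)=\inf_{y\in Y}\sum_jd(g_jy,y)^2 .$$
We need the following consequence of [CL, Proposition 1.8(i)] and [M, Theorem 9].

**Splitting theorem.** *Suppose that $\Gamma_1\times\Gamma_2$ acts on a complete CAT(0) space $Y$ of finite geometric dimension and fixes no point of $Y\cup\partial Y$. Then some nonempty closed convex invariant subset splits equivariantly and isometrically as $Y_1\times Y_2$, where $\Gamma_i$ acts only on $Y_i$.*

The next proof uses a product of two free groups whose diagonal is conjugate to each factor. The same configuration underlies the Formanek–Procesi proof that Aut(Fₙ) is not linear [FP].

**Proposition 6.1.** *Let $G$ act on a finite-dimensional complete CAT(0) space $X$, with all Nielsen automorphisms elliptic. If $\kappa\le n-2$, then $e_X(\lambda_{n1},\dots,\lambda_{n\kappa})=0$.*

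*Proof.* For $j\le\kappa$ put $\alpha_j=\lambda_{nj}$, $\beta_j=\lambda_{n-1,j}$ and $\gamma_j=\alpha_j\beta_j$. Each $\gamma_j$ fixes $a_n^{-1}a_{n-1}$. Replacing $a_{n-1}$ by this element in the basis conjugates the tuple $\gamma$ to $\alpha$. Symmetrically, $\gamma$ is conjugate in $G$ to $\beta$. So $e_X$ takes the same value $e_0$ on all three tuples.

Let $\Gamma=\langle\alpha\rangle\times\langle\beta\rangle$. Consider complete CAT(0) $\Gamma$-spaces $Y$ in which all $\alpha_j$ and $\beta_j$ are elliptic and
$$e_Y(\alpha)=e_Y(\beta)=e_Y(\gamma)=e_0 .$$
The space $X$ is one. Choose such a $Y$ of least geometric dimension. By projection, these conditions pass to any nonempty closed convex invariant subset.

Suppose that $\Gamma$ fixes a point $\xi\in\partial Y$. Let $c$ be a ray to $\xi$, and let $Y_\omega$ be an ultralimit of the pointed spaces $(Y,c(i))$, $i\in\mathbb N$. Along any ray to $\xi$, the displacement of each element of $\Gamma$ is convex and bounded, hence nonincreasing. So $\Gamma$ acts on $Y_\omega$.

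For each $y\in Y$, the ray from $y$ to $\xi$ defines a point of $Y_\omega$ whose displacements are at most those of $y$. Hence the generators remain elliptic, and $e_{Y_\omega}\le e_Y$ on each of the three tuples. The reverse inequality holds because points of $Y_\omega$ are represented by sequences in $Y$.

The ray $c$ defines a line $c_\omega$ in $Y_\omega$, and every element of $\Gamma$ has bounded displacement on this line. The union of the lines parallel to $c_\omega$ is thus a closed convex invariant subset $Y'\times\mathbb R$ [BH, II.2.14]. The group $\Gamma$ preserves this splitting and acts on $\mathbb R$ by translations. These translations are trivial because $\Gamma$ is generated by elliptic elements. So $Y'$ satisfies our conditions. But
$$\operatorname{gdim}Y'+1=\operatorname{gdim}(Y'\times\mathbb R)\le\operatorname{gdim}Y,$$
which contradicts the choice of $Y$.

Thus $\Gamma$ fixes no point of $\partial Y$. If it fixes a point of $Y$, then $e_0=0$. Otherwise the splitting theorem applies, and computing in $Y_1\times Y_2$ gives $e_Y(\gamma)=e_Y(\alpha)+e_Y(\beta)$. So $e_0=2e_0$, and again $e_0=0$. ∎

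*Proof of Theorem C.* Put
$$\kappa=\Bigl\lfloor\tfrac1{100}\sqrt{\log n/\log\log n}\Bigr\rfloor,\qquad k=2000\kappa^2,\qquad c=1/4000.$$
For large $n$ we have $1\le\kappa\le n-2$ and $2k\log(12k)\le\frac25\log n$, so $n\ge50(12k)^{2k}$. Also, for large $n$, any complex $X$ as in the theorem satisfies $\dim X+1\le\kappa n/20$. Such a complex is complete [BH, I.7]. By Theorem B, it remains to show that $M_\kappa$ has a fixed point.

Simplicial isometries of $X$ are semisimple [B3]. Nielsen automorphisms are elliptic in every semisimple action of $\mathrm{Aut}(F_r)$ on a complete CAT(0) space when $r\geq4$ [B2, Theorem 1.1]. The group $G$ contains $\mathrm{Aut}(F_{n-1})$, embedded so that elements of determinant $-1$ invert $a_n$. Conjugating by $W$, we see that all Nielsen automorphisms in $G$ are elliptic. So Proposition 6.1 applies.

Pass to the barycentric subdivision of $X$. There are finitely many isometry types of simplices, so the barycentric coordinate functions are uniformly Lipschitz. At every point, one of them is at least $1/(\dim X+1)$. Hence there is $\epsilon>0$ such that every ball of radius $\epsilon$ lies in the open star of a vertex.

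By Proposition 6.1, some point $x$ is moved less than $\epsilon$ by each generator $g$ of $M_\kappa$. Choose a vertex $v$ whose open star contains $B(x,\epsilon)$. The open stars of $v$ and $gv$ both contain $gx$, so $v$ and $gv$ are equal or adjacent. They are barycentres of simplices of the same dimension, so they cannot be adjacent. Thus $M_\kappa$ fixes $v$. ∎
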